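\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\zero}{\bm{0}}
\newcommand{\one}{\bm{1}}
\newcommand{\he}{\widehat{\eta}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{\Large Pulsating waves for periodic monotone reaction-diffusion systems by vanishing relaxation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

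\begin{abstract}
We consider spatially periodic monotone reaction-diffusion systems in $\R^N$ whose trivial equilibrium is unstable and whose nonlinearity lies below its linearization. Deng, Ducrot and Griette proved that such systems have pulsating travelling waves in every direction and at every speed greater than or equal to the linear one. We give a short proof of this theorem. It consists in adding a small linear relaxation towards the exponential supersolution, taking the least nonnegative entire solution, and letting the relaxation vanish. All directions and all speeds, including the critical one, are treated together, and no subsolution of the wave problem has to be built. The proof needs weaker hypotheses, and the waves it produces are monotone in time and connect zero to a periodic steady state. We also give short proofs of the accompanying results on the minimal speed, on monotonicity and on nonexistence.

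\medskip\noindent
\textbf{Keywords:} monotone systems, periodic media, pulsating waves, relaxation.

\noindent
\textbf{AMS Subject Classification (2020):} 35C07, 35K40, 35K57.
\end{abstract}

\section{Introduction and main results}

We study the system
\begin{equation}\label{sys}
\partial_tu+Lu=f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
for $u=(u_1,\dots,u_d)^T$. The nonlinearity is cooperative, and $L=\mathrm{diag}(L^1,\dots,L^d)$ with
\[
L^iu_i=-\tr\big(A^i(x)D^2u_i\big)+q^i(x)\cdot\nabla u_i .
\]
All the data are $\Z^N$-periodic in $x$. In such a medium the invasion of an unstable state is described by pulsating waves, a notion that goes back to Shigesada, Kawasaki and Teramoto \cite{SKT}. Their existence for \eqref{sys} is the main theorem of Deng, Ducrot and Griette \cite{DDG}, and our purpose is to prove it by a simpler method.

\subsection{Setting of the problem}

For vectors, $u\le v$ and $u\ll v$ mean that $u_i\le v_i$, respectively $u_i<v_i$, for all $i$. We write $u<v$ if $u\le v$ and $u\ne v$. The minimum of two vectors is taken componentwise, $\one=(1,\dots,1)^T$ and $\T^N=\R^N/\Z^N$. A matrix field $B$ is \emph{cooperative} if $B_{ij}\ge0$ for $i\ne j$. It is \emph{fully coupled} if, for every partition of $\{1,\dots,d\}$ into nonempty sets $I$ and $J$, there are $i\in I$ and $j\in J$ with $B_{ij}\not\equiv0$.

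The following hypotheses are in force throughout, for some $\alpha\in(0,1)$.
\begin{enumerate}[leftmargin=3em]
\item[(C)] $A^i$ and $q^i$ are of class $C^\alpha(\T^N)$, and the $A^i$ are symmetric with $A^i\ge\nu I$ for some $\nu>0$.
\item[(N1)] $f$ and $D_uf$ are continuous on $\T^N\times\R^d$, and $f$ is $C^\alpha$ in $x$ locally uniformly in $u$. Moreover $f(\cdot,\zero)\equiv\zero$, and $H:=D_uf(\cdot,\zero)$ is of class $C^\alpha$.
\item[(N2)] $D_uf$ is cooperative on $\T^N\times\Sigma$, where $\Sigma$ is a cube $[0,b]^d$ or the orthant $[0,\infty)^d$.
\item[(N3)] There is $\he>0$ such that $Q:=[0,\he]^d\subset\Sigma$ and $f(\cdot,\he\one)\le\zero$.
\item[(N4)] $H$ is fully coupled.
\end{enumerate}
The choice $\Sigma=Q$ is allowed. The divergence-form operators with $A^i\in C^{1,\alpha}$ considered in \cite{DDG} satisfy (C) once expanded. That paper assumes in addition that $f$ is $C^{1,\beta}$ near $u=\zero$ and that $D_uf(\cdot,u)$ is fully coupled for every $u$.

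\begin{definition}
A \emph{pulsating wave} with direction $e\in\mathbb S^{N-1}$ and speed $c\ne0$ is a bounded classical entire solution $u\gg\zero$ of \eqref{sys} such that
\begin{gather}
u\Big(t+\frac{y\cdot e}{c},x+y\Big)=u(t,x)\quad\text{for all }(t,x)\in\R\times\R^N,\ y\in\Z^N,\label{puls}\\
\liminf_{x\cdot e\to-\infty}u(t,x)\gg\zero,\qquad\lim_{x\cdot e\to+\infty}u(t,x)=\zero,\label{lim}
\end{gather}
the limits being locally uniform in $t$ and uniform in the directions orthogonal to $e$.
\end{definition}

Given $e$ and $c\neq0$, the \emph{profile} of a function $u$ is the function $U$ defined by
\[
u(t,x)=U(s,x),\qquad s=x\cdot e-ct .
\]
Condition \eqref{puls} says that $U$ is periodic in $x$. For given $(s,x)$ there is always $y\in\Z^N$ with $|(x+y)\cdot e-s|\le1$. Hence, under \eqref{puls}, condition \eqref{lim} is equivalent to
\begin{equation}\label{limU}
\liminf_{s\to-\infty}U(s,x)\gg\zero,\qquad\lim_{s\to+\infty}U(s,x)=\zero,\qquad\text{uniformly in }x\in\T^N.
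\end{equation}

For scalar equations, pulsating waves were constructed by elliptic regularization by Berestycki and Hamel \cite{BH} and by Berestycki, Hamel and Roques \cite{BHR2}, and by a recursion by Weinberger \cite{W02}. The recursive method was extended to monotone semiflows by Liang and Zhao \cite{LZ} and by Du, Li and Shen \cite{DLS}. As explained in \cite{DDG}, it is formulated for a monostable pair of equilibria, which the above hypotheses do not supply. More recently, Girardin and Nadin \cite{GN} treated non-cooperative KPP systems in space-time periodic media, for rational directions and speeds. Vo and Trang \cite{VT} obtained generalized transition fronts for time-dependent cooperative systems of two equations, with a given constant upper state and a H\"older-type lower bound on $f$ near zero.

\subsection{Statement of the results}

Let $e\in\mathbb S^{N-1}$ and $\lambda\in\R$. By the Krein--Rutman theorem (see \cite{Sweers,GM}), there is a unique real number $k(\lambda,e)$ for which some $\phi_\lambda\in C^2(\T^N)^d$ satisfies
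\begin{equation}\label{eig}
(L-H)\big(e^{-\lambda x\cdot e}\phi_\lambda\big)=k(\lambda,e)\,e^{-\lambda x\cdot e}\phi_\lambda,\qquad\phi_\lambda\gg\zero.
\end{equation}
This is all the spectral theory that we use. As in \cite{DDG}, set
\begin{gather*}
\lambda_1^p=k(0,e),\qquad c^*(e)=\inf_{\lambda>0}\frac{-k(\lambda,e)}{\lambda},\\
\lambda_1=\sup\big\{\mu\in\R\mid\exists\,\varphi\in C^2(\R^N)^d,\ \varphi\gg\zero,\ (L-H)\varphi\ge\mu\varphi\big\}.
\end{gather*}

The three theorems below are numbered like their counterparts in \cite{DDG}. The second is the main one, and its proof does not rely on the other two.

\begin{theorem}\label{thm:qual}
Assume $\lambda_1^p<0$, and let $u$ be a pulsating wave with direction $e$, speed $c$ and values in $\Sigma$. Then $c\ge c^*(e)$. If moreover
\begin{equation}\label{subhom}
\theta f(x,v)\le f(x,\theta v)\quad\text{for all }\theta\in(0,1),\ (x,v)\in\T^N\times\Sigma,
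\end{equation}
then $c\,\partial_tu\gg\zero$ in $\R\times\R^N$.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Assume $\lambda_1^p<0$ and
\begin{equation}\label{kpp}
f(x,v)\le H(x)v\quad\text{for all }(x,v)\in\T^N\times Q.
\end{equation}
Then, for every $e\in\mathbb S^{N-1}$ and every nonzero $c\ge c^*(e)$, system \eqref{sys} has a pulsating wave with direction $e$, speed $c$ and values in $Q$. Its profile is nonincreasing in $s$ and converges uniformly, as $s\to-\infty$, to a periodic steady state $p\gg\zero$.

If $\lambda_1<0$, then $\lambda_1^p<0$ and $c^*(e)>0$. In that case \eqref{kpp} yields such a wave for every $e$ and every $c\ge c^*(e)$.
\end{theorem}

\begin{theorem}\label{thm:non}
Assume $\lambda_1^p\ge0$ and $f(x,v)<H(x)v$ for all $x\in\T^N$ and $v\gg\zero$. Then \eqref{sys} has no pulsating wave.
\end{theorem}

\begin{remark}
The second paragraph of Theorem \ref{thm:main} contains \cite[Theorem 1.2]{DDG}. The first paragraph goes further in three respects. It covers the range $\lambda_1^p<0\le\lambda_1$, where speeds can be negative. It does not ask $D_uf$ to be H\"older continuous in $u$. It gives monotonicity and a limiting steady state without \eqref{subhom}.
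\end{remark}

\subsection{Elements of the proof}

The existence proof in \cite{DDG}, which builds on \cite{DD}, starts with rational directions. There the authors change coordinates and apply Schauder's theorem to a problem in a half-cylinder with a moving boundary. They keep the solution away from zero by explicit subsolutions, and the critical one involves $\partial_\lambda\phi_\lambda$. They then approximate a general direction, and recover the limit behind the front from a hair-trigger effect based on Dirichlet eigenvalues.

We use none of these steps. Let $h=e^{-\lambda(x\cdot e-ct)}\phi_\lambda$ be the usual supersolution, let $g=\min(h,\he\one)$, and consider
\begin{equation}\label{relax}
\partial_tu+Lu=f(x,u)+\eps\big(g(t,x)-u\big).
\end{equation}
The new term preserves cooperativity, and $h$ and $\he\one$ remain supersolutions, but $\zero$ is no longer a solution. The \emph{least} nonnegative entire solution is therefore nontrivial. Being least, it inherits the symmetries and the monotonicity of $g$, so it is pulsating whatever the direction. The instability of $\zero$ forces its limit behind the front to exceed a level independent of $\eps$. We normalize at half that level and let $\eps\to0$.

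The general plan of holding the solution off zero by a small perturbation, normalizing, and removing the perturbation is due to Weinberger \cite{W82,W02}. He iterates the maximum of a time-one map and a small fixed function. Yagisita \cite{Yag} adapted this to derive a wave from a supersolution, and Al Haj and Monneau \cite{AM} obtain a similar implication by Perron's method. In periodic media the recursion yields discrete-time waves, and passing to continuous time takes a further argument, see Giletti and Rossi \cite{GR}. Our contribution is the perturbation \eqref{relax}, which is an ordinary parabolic system in the original variables and so avoids both the recursion and that passage. Its form recalls Browder's regularization of fixed-point problems \cite{Browder}. Building entire solutions from Cauchy problems with receding initial time is standard, see for instance \cite{NR}, and so is the comparison with small multiples of $\phi_0$ in Lemma \ref{lem:gap}, see \cite{BHR1}.

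For Theorem \ref{thm:qual} we follow \cite{BHR2,Hamel,DDG} in studying the decay rate of the wave and the ratio of two of its translates. The speed bound is obtained here from a contact argument that needs no Harnack inequality. The Harnack-type bound needed for monotonicity is proved directly, by a choice of points in the spirit of the doubling lemma of \cite{PQS}. Theorem \ref{thm:non} rests on the same comparison with $\phi_0$ as in \cite{DDG}.

\subsection{An example}

Take $d=2$, $L^1=L^2=-\Delta+q\cdot\nabla$ with a constant vector $q$, and
\[
f_1=u_2-u_1\omega(u_1),\qquad f_2=u_1-u_2\omega(u_2),\qquad\omega(r)=\frac1{\ln(1+1/|r|)},\quad\omega(0)=0.
\]
Our hypotheses and \eqref{kpp} hold with $\he=1$, although $D_uf$ is not H\"older continuous at $\zero$. Here $k(\lambda,e)=-\lambda^2-\lambda q\cdot e-1$, so that $\lambda_1^p=-1$ and $c^*(e)=2+q\cdot e$. If $|q|>2$, then $\lambda_1\ge|q|^2/4-1>0$ and $c^*(e)<0$ in some directions. Theorem \ref{thm:main} still provides a wave for every nonzero $c\ge c^*(e)$.

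\medskip\noindent
\emph{Outline of the paper.} Section \ref{sec:pre} recalls classical facts and proves two lemmas. Theorems \ref{thm:qual}, \ref{thm:main} and \ref{thm:non} are proved in Sections \ref{sec:qual}, \ref{sec:exist} and \ref{sec:non}, which are independent of one another. For the main theorem, only Sections \ref{sec:pre} and \ref{sec:exist} are needed.

\section{Preliminaries}\label{sec:pre}

Write $P=\partial_t+L$ and $P^i=\partial_t+L^i$. Fix $r>N+2$, and let $\W$ be the space of functions on $\R\times\R^N$ that belong to $L^r_{\rm loc}$ together with one time derivative and two space derivatives. Such functions are locally H\"older continuous. We use the following textbook facts \cite{Lieb,Pao,PW}.
\begin{enumerate}[leftmargin=3em]
\item[(P1)] \emph{Maximum principle.} Let $B$ be a bounded cooperative matrix field. If $w$ is continuous and bounded below on $[\tau,\infty)\times\R^N$, satisfies $Pw\ge Bw$ classically for $t>\tau$, and $w(\tau,\cdot)\ge\zero$, then $w\ge\zero$.
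\item[(P2)] \emph{Cauchy problem.} Let $F(t,x,u)$ be bounded on $\R\times\R^N\times Q$ and uniformly H\"older continuous in $(t,x)$, with $D_uF$ bounded, continuous and cooperative. Suppose that $F(\cdot,\cdot,\zero)\ge\zero\ge F(\cdot,\cdot,\he\one)$. Then the problem $Pu=F(t,x,u)$, $u(\tau,\cdot)=\zero$, has a classical $Q$-valued solution for $t\ge\tau$. By (P1), it lies below every $Q$-valued supersolution on $[\tau,\infty)\times\R^N$.
\item[(P3)] \emph{Strong maximum principle.} If $0\le z\in\W$ satisfies $P^iz+Kz\ge0$ for a constant $K$, and $z(t_0,x_0)=0$, then $z=0$ for $t\le t_0$.
\item[(P4)] \emph{Interior estimates.} If $v^n$ and $Pv^n$ are bounded on each compact set, uniformly for large $n$, then a subsequence of $v^n$ converges locally uniformly and weakly in $\W^d$. If $v\in\W^d$ and $Pv$ is locally H\"older continuous, then $v$ is of class $C^{1,2}$.
\end{enumerate}
For $u,v\in\Sigma$, hypothesis (N2) gives
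\begin{equation}\label{mv}
f(x,u)-f(x,v)=B\,(u-v),\qquad B=\int_0^1D_uf\big(x,v+\theta(u-v)\big)\,d\theta\ \text{ cooperative}.
\end{equation}

\begin{lemma}\label{lem:pos}
Let $\zero\le v\in\W^d$ satisfy \eqref{puls} and $Pv\ge Bv$, with $B$ bounded and cooperative. Then each component of $v$ is either positive everywhere or identically zero. If $B=B(x)$ is also continuous and fully coupled, then $v\gg\zero$ or $v\equiv\zero$.
\end{lemma}

\begin{proof}
We have $P^iv_i+Kv_i\ge0$ for large $K$. If $v_i$ vanishes at a point, then it vanishes at all earlier times by (P3), and hence everywhere by \eqref{puls}. Let $I$ and $J$ be the index sets of the zero and of the positive components. For $i\in I$ we get $0\ge\sum_{j\in J}B_{ij}v_j$, so $B_{ij}\equiv0$ for all $j\in J$. Under full coupling, $I$ or $J$ must be empty.
\end{proof}

Note that a periodic function of $x$ alone satisfies \eqref{puls} for any $e$ and $c$.

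\begin{lemma}\label{lem:gap}
Assume $\lambda_1^p<0$. There are $\kappa_0,\delta>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $u$ be a classical $\Sigma$-valued supersolution of \eqref{sys}, and let $\kappa>0$. If $u\ge\kappa\phi_0$ near some point, with equality in one component at that point, then $\kappa>\kappa_0$.
\item If $p\in C^2(\T^N)^d$ takes values in $\Sigma$ and $Lp\ge f(x,p)$, then $p\equiv\zero$ or $p\ge\delta\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\kappa\to0$, we have $f(x,\kappa\phi_0)=\kappa H\phi_0+o(\kappa)$ uniformly in $x$. Since $\lambda_1^p<0$, there is $\kappa_0>0$ such that
\[
f(x,\kappa\phi_0)\gg\kappa(H\phi_0+\lambda_1^p\phi_0)=L(\kappa\phi_0)\qquad\text{for }0<\kappa\le\kappa_0 .
\]
At a contact point in the $i$-th component, \eqref{mv} gives
\[
f_i(x,\kappa\phi_0)\le f_i(x,u)\le P^iu_i\le L^i(\kappa\phi_{0,i}).
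\]
This proves (i).

For (ii), write $f(x,p)=B(x)p$ by \eqref{mv} with $v=\zero$. For $i\ne j$, the integrand defining $B_{ij}(x)$ is continuous, nonnegative, and equal to $H_{ij}(x)$ at $\theta=0$. So $B$ is fully coupled, and Lemma \ref{lem:pos} shows that $p\equiv\zero$ or $p\gg\zero$. In the second case, (i) applies with $\kappa=\min_{i,x}p_i/\phi_{0,i}$. Thus $p\ge\kappa_0\phi_0$, and we take $\delta=\kappa_0\min_{i,x}\phi_{0,i}$.
\end{proof}

\section{Qualitative properties of pulsating waves}\label{sec:qual}

In this section $u$ is a wave as in Theorem \ref{thm:qual} and $U$ is its profile. By \eqref{mv}, $Pu=B(t,x)u$ with $B$ bounded and cooperative, and $B-H\to0$ uniformly as $s\to+\infty$. Fix a cube $[0,b']^d\subset\Sigma$ containing the range of $u$, and let $K$ bound the entries of $D_uf$ on it. Set
\[
m(s)=\min_{i,x}U_i(s,x),\qquad M(s)=\max_{i,x}U_i(s,x).
\]

\subsection{Lower bound on the wave speed}

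\begin{lemma}\label{lem:lip}
There is $\Lambda>0$ such that $m(s)\ge e^{-\Lambda|s-s_0|}m(s_0)$ for all $s,s_0\in\R$.
\end{lemma}

\begin{proof}
Let $z=m(s_0)e^{-\Lambda|s-s_0|}$ with $s=x\cdot e-ct$. By ellipticity, we can choose $\Lambda$, independently of $i$ and $s_0$, so that $(P^i+K)z<0$ for $s\ne s_0$. On the other hand, $(P^i+K)u_i\ge0$. If $U_i-z$ were negative somewhere, it would attain a negative minimum on $\R\times\T^N$, at some $s\ne s_0$. At that point $(P^i+K)(u_i-z)\le0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:speed}
The number $\lambda:=-\liminf_{s\to+\infty}s^{-1}\ln m(s)$ is positive and finite, and $k(\lambda,e)+c\lambda\ge0$. In particular $c\ge c^*(e)$.
\end{proposition}

\begin{proof}
Since $m$ is bounded, Lemma \ref{lem:lip} gives $\lambda\in[0,\Lambda]$. The continuous function
\[
\ell(s)=\lambda s+\ln\min_{i,x}\frac{U_i(s,x)}{\phi_{\lambda,i}(x)}
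\]
satisfies $\liminf_{s\to+\infty}\ell(s)/s=0$. Let $\eps\in(0,1)$ and $s_0=1/\eps$. Choose $s_1>s_0$ such that $\ell(s_1)+\eps<\ell(s_0)+\eps(s_1-s_0)$, and set $\rho(s)=\eps\sqrt{1+(s-s_1)^2}$.

The function $\ell+\rho$ tends to $+\infty$ as $s\to+\infty$, and it is smaller at $s_1$ than at $s_0$. Its minimum $\ln a$ on $[s_0,\infty)$ is thus attained at some $\bar s>s_0$. Hence $w=ae^{-\lambda s-\rho(s)}\phi_\lambda(x)$ lies below $u$ for $s\ge s_0$, and $w_i=u_i$ for some $i$ at a point where $s=\bar s$. At that point, since $B$ is cooperative and $|\rho'|,|\rho''|\le\eps$,
\[
(Bw)_i\le(Bu)_i=P^iu_i\le P^iw_i\le(Hw)_i+\big(k(\lambda,e)+c\lambda+C\eps\big)w_i ,
\]
with $C$ independent of $\eps$. The ratios $w_j/w_i$ are bounded independently of $\eps$, and $\bar s>1/\eps$. Therefore $((B-H)w)_i/w_i\to0$ as $\eps\to0$, and we obtain $k(\lambda,e)+c\lambda\ge0$. Finally, $\lambda\ne0$ because $k(0,e)<0$.
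\end{proof}

\subsection{Monotonicity of the wave with respect to time}

\begin{lemma}\label{lem:har}
There is $\Gamma>0$ such that $M(s')\le\Gamma m(s)$ whenever $s'\ge s$.
\end{lemma}

\begin{proof}
We first show that $M/m$ is bounded. Suppose that $m(\xi_n)/M(\xi_n)\to0$, and let $s_n$ maximize $M(s)e^{-\Lambda|s-\xi_n|}$ over $\R$. By this choice and Lemma \ref{lem:lip},
\[
M(s_n+s)\le e^{\Lambda|s|}M(s_n)\quad\text{for all }s,\qquad\frac{m(s_n)}{M(s_n)}\le\frac{m(\xi_n)}{M(\xi_n)}\to0 .
\]
In particular $m(s_n)\to0$, so $s_n\to+\infty$ by \eqref{limU}. By (P4), a subsequence of $u(t-s_n/c,x)/M(s_n)$ converges to a solution $v\ge\zero$ of $Pv=Hv$ that satisfies \eqref{puls}. At $s=0$, the components of its profile have maximum $1$ and minimum $0$. This contradicts Lemma \ref{lem:pos}.

Next, let $m_0(s)=\min_{i,x}U_i(s,x)/\phi_{0,i}(x)$ and $\kappa_1=\min(\kappa_0,\inf_{s\le0}m_0(s))>0$. We claim that
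\[
m_0(s)\ge\min\big(\kappa_1,m_0(s')\big)\qquad\text{for }s\le s'.
\]
Otherwise $0<s<s'$, and $m_0$ has an interior minimum on $[0,s']$ with value less than $\kappa_0$. This is excluded by Lemma \ref{lem:gap}(i). As $m_0$ is bounded, the claim gives $m_0(s')\le Cm_0(s)$ for $s\le s'$. The lemma follows because $m_0$, $m$ and $M$ are comparable.
\end{proof}

\begin{proposition}
If \eqref{subhom} holds, then $c\,\partial_tu\gg\zero$.
\end{proposition}

\begin{proof}
Fix $\sigma>0$ and let $\gamma=\sup_{i,s,x}U_i(s+\sigma,x)/U_i(s,x)\le\Gamma$. Suppose that $\gamma>1$. By \eqref{subhom}, $\gamma^{-1}u(t-\sigma/c,x)$ is a subsolution of \eqref{sys}, and it lies below $u$. By \eqref{mv}, the function $z=u-\gamma^{-1}u(\cdot-\sigma/c,\cdot)\ge\zero$ then satisfies $Pz\ge-Kz$.

Choose $i$ and $(s_n,x_n)\in\R\times[0,1]^N$ along which the supremum is approached. By Lemmas \ref{lem:lip} and \ref{lem:har}, the profiles of $v^n=u(\cdot-s_n/c,\cdot)/m(s_n)$ lie between $e^{-\Lambda|s|}\one$ and $\Gamma e^{\Lambda|s|}\one$. By (P4), a subsequence converges to some $v\gg\zero$ satisfying \eqref{puls}, with profile $V$.

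The function $\bar z=v-\gamma^{-1}v(\cdot-\sigma/c,\cdot)\ge\zero$ satisfies $P\bar z\ge-K\bar z$, and $\bar z_i$ vanishes at a point. By Lemma \ref{lem:pos}, $\bar z_i\equiv0$. Hence $V_i(j\sigma,x)=\gamma^jV_i(0,x)$ for all $j\in\mathbb N$. But Lemma \ref{lem:har} gives $V_i(j\sigma,x)\le\Gamma V_i(0,x)$, a contradiction. So $\gamma\le1$ for every $\sigma>0$, that is, $c\,\partial_tu\ge\zero$.

Applying (P4) to difference quotients, we see that $\zeta=c\,\partial_tu$ belongs to $\W^d$ and solves $P\zeta=D_uf(x,u)\zeta$. It satisfies \eqref{puls}, and by \eqref{limU} none of its components is identically zero. Lemma \ref{lem:pos} gives $\zeta\gg\zero$.
\end{proof}

The two propositions prove Theorem \ref{thm:qual}.

\section{Existence of pulsating waves}\label{sec:exist}

Assume $\lambda_1^p<0$ and \eqref{kpp}, fix $e\in\mathbb S^{N-1}$, and let $\delta$ be given by Lemma \ref{lem:gap}. For $c\ne0$, we shall work with the single order relation
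\begin{equation}\label{order}
u(t+T,x+y)\ge u(t,x)\quad\text{for all $(t,x)$ and all $(T,y)\in\R\times\Z^N$ with }cT\ge y\cdot e .
\end{equation}
Applied to the two shifts $\pm(y\cdot e/c,\,y)$, it gives the pulsating condition \eqref{puls}. Applied with $y=0$, it shows that the profile $U$ is nonincreasing in $s$. So if $u$ is bounded and satisfies \eqref{order}, the limits
\begin{equation}\label{ends}
U(\pm\infty,x)=\lim_{j\to+\infty}u(t\mp jc,x)
\end{equation}
exist, are independent of $t$, and are periodic in $x$.

\subsection{The relaxed system}

\begin{proposition}\label{prop:relax}
Let $c>c^*(e)$, $c\ne0$ and $\eps>0$. There is a function $u\colon\R\times\R^N\to Q$ of class $C^{1,2}$ that satisfies \eqref{order} and
\[
\max_i|P^iu_i-f_i(x,u)|\le\eps\he,\qquad U(+\infty,\cdot)=\zero,\qquad U(-\infty,\cdot)\ge\delta\one .
\]
\end{proposition}

\begin{proof}
By the definition of $c^*(e)$, there is $\lambda>0$ with $k(\lambda,e)+c\lambda\ge0$. Set
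\[
h(t,x)=e^{-\lambda(x\cdot e-ct)}\phi_\lambda(x),\qquad g=\min(h,\he\one).
\]
Then $Ph\ge Hh$ by \eqref{eig}. The function $g$ is Lipschitz continuous, takes values in $Q$, and satisfies \eqref{order}.

\medskip\noindent
\textbf{Step 1.} \emph{The least entire solution.}
The right-hand side of \eqref{relax} meets the conditions of (P2). Let $u^\tau$ be the $Q$-valued solution of \eqref{relax} with $u^\tau(\tau,\cdot)=\zero$. By (P2), $u^{\tau'}\ge u^\tau$ for $\tau'<\tau$. By (P4), $u=\lim_{\tau\to-\infty}u^\tau$ is a classical entire solution of \eqref{relax}. Like each $u^\tau$, it lies below every $Q$-valued entire supersolution of \eqref{relax}. The bound on $Pu-f(x,u)$ holds because $g$ and $u$ take values in $Q$.

\medskip\noindent
\textbf{Step 2.} \emph{The order relation.}
Let $(T,y)\in\R\times\Z^N$ with $cT\ge y\cdot e$. The coefficients of $L$ and the function $f$ are periodic, and $g(t+T,x+y)\ge g(t,x)$. Hence $u(t+T,x+y)$ is a supersolution of \eqref{relax}. By Step 1 it lies above $u$, which is \eqref{order}.

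\medskip\noindent
\textbf{Step 3.} \emph{The two limits.}
By \eqref{kpp} and $g\le h$,
\[
P(h-u^\tau)\ge Hh-Hu^\tau-\eps(h-u^\tau)=(H-\eps I)(h-u^\tau).
\]
So $u^\tau\le h$ by (P1). Thus $u\le h$, and $U(+\infty,\cdot)=\zero$.

On any compact set, $g(t+jc,x)=\he\one$ for large $j$. By \eqref{ends} and (P4), the periodic function $p=U(-\infty,\cdot)$ is therefore a classical solution of
\[
Lp=f(x,p)+\eps(\he\one-p).
\]
The zero function does not solve this system, and the last term is nonnegative. Lemma \ref{lem:gap}(ii) gives $p\ge\delta\one$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Let $c\ge c^*(e)$ with $c\ne0$. For large $n$, let $u^n$ be given by Proposition \ref{prop:relax} with speed $c_n=c+1/n$ and $\eps=1/n$. The function $t\mapsto u^n_1(t,0)$ takes every value in $(0,\delta)$. The properties listed in the proposition are invariant under time shifts, so we may assume that
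\[
u^n_1(0,0)=\delta/2 .
\]
By (P4), a subsequence converges locally uniformly to a classical entire solution $u$ of \eqref{sys}, with values in $Q$ and $u_1(0,0)=\delta/2$. It satisfies \eqref{order} with speed $c$. Indeed, if $cT>y\cdot e$, then $c_nT>y\cdot e$ for large $n$, and the case of equality follows by continuity in $T$.

By \eqref{ends} and (P4), the limits $U(\pm\infty,\cdot)$ are periodic steady states of \eqref{sys}. By monotonicity,
\[
U_1(+\infty,0)\le\delta/2\le U_1(-\infty,0).
\]
Lemma \ref{lem:gap}(ii) then forces $U(+\infty,\cdot)=\zero$ and $p:=U(-\infty,\cdot)\ge\delta\one$. Both limits are uniform on $\T^N$ by Dini's theorem, so \eqref{limU} holds. No component of $u$ is identically zero, and hence $u\gg\zero$ by \eqref{mv} and Lemma \ref{lem:pos}. Thus $u$ is the required wave.

It remains to prove the last assertion. Assume $\lambda_1<0$. By \eqref{eig} and the definition of $\lambda_1$, we have $k(\lambda,e)\le\lambda_1$ for all $\lambda$, and in particular $\lambda_1^p<0$. Evaluating the first equation of \eqref{eig} at a minimum point of $\phi_{\lambda,1}$ gives, for $\lambda>0$,
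\[
-k(\lambda,e)\ge\nu\lambda^2-\|q^1\|_\infty\lambda-\|H_{11}\|_\infty .
\]
So $-k(\lambda,e)/\lambda\ge1$ for $\lambda$ beyond some $\lambda_0>0$, while $-k(\lambda,e)/\lambda\ge|\lambda_1|/\lambda_0$ for $0<\lambda\le\lambda_0$. Therefore $c^*(e)>0$.\qed

\section{Nonexistence of pulsating waves}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that $u$ is a pulsating wave, and let $\gamma=\sup_{i,s,x}U_i(s,x)/\phi_{0,i}(x)\in(0,\infty)$. Choose $i$ and $(s_n,x_n)\in\R\times[0,1]^N$ along which this supremum is approached. By (P4), a subsequence of $u(\cdot-s_n/c,\cdot)$ converges to a solution $v\ge\zero$ of \eqref{sys} and \eqref{puls}. The function $z=\gamma\phi_0-v$ is nonnegative, $z_i$ vanishes at a point, and
\[
Pz-Hz=\gamma\lambda_1^p\phi_0+\big(Hv-f(x,v)\big).
\]
Both terms on the right are nonnegative, since the inequality $f(x,v)\le Hv$ extends to $v\ge\zero$ by continuity. Lemma \ref{lem:pos} gives $z\equiv\zero$. Then $v=\gamma\phi_0\gg\zero$ and $f(x,v)=Hv$, contrary to the assumption.
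\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{AM} M. Al Haj and R. Monneau, \emph{Velocity diagram of traveling waves for discrete reaction-diffusion equations}, arXiv:2209.04637.
\bibitem{BH} H. Berestycki and F. Hamel, \emph{Front propagation in periodic excitable media}, Comm. Pure Appl. Math. \textbf{55} (2002), 949--1032.
\bibitem{BHR1} H. Berestycki, F. Hamel and L. Roques, \emph{Analysis of the periodically fragmented environment model: I -- Species persistence}, J. Math. Biol. \textbf{51} (2005), 75--113.
\bibitem{BHR2} H. Berestycki, F. Hamel and L. Roques, \emph{Analysis of the periodically fragmented environment model: II -- Biological invasions and pulsating travelling fronts}, J. Math. Pures Appl. \textbf{84} (2005), 1101--1146.
\bibitem{Browder} F. E. Browder, \emph{Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces}, Arch. Rational Mech. Anal. \textbf{24} (1967), 82--90.
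\bibitem{DD} L. Deng and A. Ducrot, \emph{Existence of multi-dimensional pulsating fronts for KPP equations: a new formulation approach}, Calc. Var. Partial Differential Equations \textbf{62} (2023); arXiv:2302.07553.
\bibitem{DDG} L. Deng, A. Ducrot and Q. Griette, \emph{Front propagation into unstable states for periodic monotone reaction-diffusion systems}, Nonlinearity \textbf{39} (2026); arXiv:2503.11369.
\bibitem{DLS} L.-J. Du, W.-T. Li and W. Shen, \emph{Propagation phenomena for time-space periodic monotone semiflows and applications to cooperative systems in multi-dimensional media}, J. Funct. Anal. \textbf{282} (2022).
\bibitem{GR} T. Giletti and L. Rossi, \emph{Pulsating solutions for multidimensional bistable and multistable equations}, Math. Ann. \textbf{378} (2020); arXiv:1901.07256.
\bibitem{GM} L. Girardin and I. Mazari, \emph{Generalized principal eigenvalues of space-time periodic, weakly coupled, cooperative, parabolic systems}, M\'em. Soc. Math. Fr.
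\bibitem{GN} L. Girardin and G. Nadin, \emph{Planar pulsating traveling wave solutions of non-cooperative Fisher--KPP systems in space-time periodic media}, arXiv:2506.22003.
\bibitem{Hamel} F. Hamel, \emph{Qualitative properties of monostable pulsating fronts: exponential decay and monotonicity}, J. Math. Pures Appl. \textbf{89} (2008), 355--399.
\bibitem{LZ} X. Liang and X.-Q. Zhao, \emph{Spreading speeds and traveling waves for abstract monostable evolution systems}, J. Funct. Anal. \textbf{259} (2010), 857--903.
\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{NR} G. Nadin and L. Rossi, \emph{Propagation phenomena for time heterogeneous KPP reaction-diffusion equations}, J. Math. Pures Appl. \textbf{98} (2012), 633--653.
\bibitem{Pao} C. V. Pao, \emph{Nonlinear Parabolic and Elliptic Equations}, Plenum Press, 1992.
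\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.
\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Springer, 1984.
\bibitem{SKT} N. Shigesada, K. Kawasaki and E. Teramoto, \emph{Traveling periodic waves in heterogeneous environments}, Theoret. Population Biol. \textbf{30} (1986), 143--160.
\bibitem{Sweers} G. Sweers, \emph{Strong positivity in $C(\overline\Omega)$ for elliptic systems}, Math. Z. \textbf{209} (1992), 251--271.
\bibitem{VT} H.-H. Vo and C.-B. Trang, \emph{Generalized transition fronts and spectral speed asymptotics in heterogeneous cooperative systems}, arXiv:2610.39199.
\bibitem{W82} H. F. Weinberger, \emph{Long-time behavior of a class of biological models}, SIAM J. Math. Anal. \textbf{13} (1982), 353--396.
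\bibitem{W02} H. F. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. \textbf{45} (2002), 511--548.
\bibitem{Yag} H. Yagisita, \emph{Existence and nonexistence of traveling waves for a nonlocal monostable equation}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 925--953.
\end{thebibliography}
\end{document}
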